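# The chord-arc constant of a petal of a holomorphic semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bracci, Contreras, Díaz-Madrigal and Gaussier proved that the petals of a holomorphic semigroup in the unit disc are Jordan domains, with one exception. We determine the chord-arc constant of every petal, up to an absolute factor, from the spectral values at its fixed points. This decides exactly which petals are quasidiscs. We also find the sharp local Lipschitz constant of the boundary and the sharp regularity of the pre-model, and we extend the formula for the backward rate of convergence to the closed petal.

## 1. Introduction

Let $(\phi_t)$ be a continuous semigroup of holomorphic self-maps of the unit disc $\mathbb D$ which is not a group. Let $\tau$ be its Denjoy–Wolff point and write $\phi_t'(\tau)=e^{-\lambda t}$. The semigroup is *elliptic* if $\tau\in\mathbb D$, and then $\operatorname{Re}\lambda>0$. Otherwise it is *hyperbolic* if $\lambda>0$ and *parabolic* if $\lambda=0$. A *petal* is a component $\Delta$ of the interior of $\mathcal W=\bigcap_{t\ge0}\phi_t(\mathbb D)$. See [BCD] for background.

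### Known results

The following facts come from the main theorem of [BCDG] and the results around it (3.10, 4.9, 4.15, 4.18, 5.6 and 5.8 there).

* **(P1)** A petal $\Delta$ is simply connected, $\tau\in\partial\Delta$, and $(\phi_t)$ acts on $\Delta$ as a group. Either $\partial\Delta$ contains no other fixed point and the semigroup is parabolic (a *parabolic petal*), or it contains exactly one other fixed point $\sigma$ (a *hyperbolic petal*). In the second case $\phi_t'(\sigma)=e^{\nu t}$ with $\nu>0$.
* **(P2)** $\partial\Delta$ is locally connected. The petal is a Jordan domain, unless the semigroup is elliptic and $\Delta$ is a *slit disc*, that is, $\mathbb D$ minus an arc joining $\tau$ to $\partial\mathbb D$.
* **(P3)** Let $S=\{0<\operatorname{Im}s<\pi\}$. For a hyperbolic petal there is a conformal map $f:S\to\Delta$, the *pre-model*, with $f(s+\nu t)=\phi_t(f(s))$. For $z\in\Delta$,
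$$\lim_{t\to-\infty}t^{-1}\log|\phi_t(z)-\sigma|=\nu.\tag{1.1}$$
* **(P4)** The Koenigs function maps a parabolic petal onto a half-plane. It maps a petal of an elliptic semigroup onto a spirallike sector of amplitude $\pi|\lambda|^2/(\nu\operatorname{Re}\lambda)\le2\pi$.

The best later results that I know are these.

* Betsakos and Zarvalis [BZ] proved that all orbits are rectifiable, using the Hayman–Wu and Bishop–Jones theorems. In the non-elliptic case, Ivanisvili's sharp Hayman–Wu theorem [I] bounds their length by $\pi^2$. See also [FHM] on conformal preimages of lines.
* Gumenyuk, Kourou and Roth [GKR] characterized when the pre-model has a finite angular derivative at $\sigma$.
* Betsakos, Cruz-Zamorano and Zarvalis [BCZ] made (1.1) quantitative. For backward orbits on $\partial\Delta$ they proved the one-sided estimate $|\phi_t(z)-\sigma|=O(e^{(\nu-\varepsilon)t})$ as $t\to-\infty$.
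* Kourou and Zarvalis [KZ] found the growth rate of hyperbolic length along orbits.

These results concern one orbit or one boundary point at a time. They do not control how close different parts of $\partial\Delta$ can come to each other.

### New results

For a Jordan domain $\Delta$, let $K(\Delta)\in[1,\infty]$ be the least $K$ such that any $w,w'\in\partial\Delta$ are joined by an arc of $\partial\Delta$ of length at most $K|w-w'|$. Put $K(\Delta)=\infty$ if $\Delta$ is not a Jordan domain. We call $\Delta$ *chord-arc* if $K(\Delta)<\infty$. For a hyperbolic petal define
$$\kappa=\frac{\operatorname{Re}\lambda}{\nu},\qquad 
\alpha=\begin{cases}\dfrac{|\lambda|^2}{2\nu\operatorname{Re}\lambda}\in(0,1]&\text{if the semigroup is elliptic,}\\[2mm] 0&\text{otherwise.}\end{cases}$$

**Theorem A.** *There is an absolute constant $C$ with the following property. Let $\Delta$ be a petal, and normalize $\tau=0$ if the semigroup is elliptic. If $\Delta$ is parabolic, then $K(\Delta)\le C$. If $\Delta$ is hyperbolic, then*
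$$\frac{1}{C\,\kappa(1-\alpha)}\le K(\Delta)\le\frac{C}{\kappa(1-\alpha)},$$
*where $1/0=\infty$. For any position of $\tau$, the following are equivalent:*

1. *$\Delta$ is chord-arc;*
2. *$\Delta$ is a quasidisc;*
3. *$\Delta$ is neither a slit disc nor a hyperbolic petal of a parabolic semigroup.*

The lower bound is local at $\tau$. The upper bound says that no part of the petal, at any scale, is worse than its tip at $\tau$ by more than an absolute factor.

**Theorem B.** *Let the petal $\Delta$ be a Jordan domain and let $\varepsilon>0$. Near every boundary point other than $\sigma$ and $\tau$, the curve $\partial\Delta$ is a rotated graph of a $(1+\varepsilon)$-Lipschitz function. Near $\sigma$, the same holds for each of the two boundary arcs issuing from $\sigma$.*

**Theorem C.** *Let $g:\mathbb D\to\Delta$ be a Riemann map onto any petal, and let $\omega\in\partial\mathbb D$ correspond to $\tau$.*

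1. *We have $g'\in H^1$. On every closed arc of $\partial\mathbb D\setminus\{\omega\}$, $g'$ belongs to weak $L^2$, and hence $g$ is $\frac12$-Hölder.*
2. *Let $1\le p<2$. If $\Delta$ is parabolic, then $g'\in H^p$. If $\Delta$ is hyperbolic, then $g'\in H^p$ when $p(1-\kappa)<1$, and $g'\notin H^p$ when $p(1-\kappa)>1$.*

For a general conformal map onto $\mathbb D$, the derivative can fail to be in $L^p$ along a line for some $p<2$ [Ba].

**Theorem D.** *The pre-model $f$ of a hyperbolic petal extends continuously to $\overline S$, and*
$$\lim_{t\to-\infty}\frac{f(s+t)-\sigma}{f(s'+t)-\sigma}=e^{s-s'}$$
*locally uniformly for $s,s'\in\overline S$. Formula (1.1) holds for every $z\in(\overline\Delta\cap\mathcal W)\setminus\{\tau\}$, and so for the non-regular backward orbits on $\partial\Delta$.*

Section 8 shows that the Lipschitz constant in Theorem B cannot be less than $1$, that $\partial\Delta$ need not be a Lipschitz graph at $\sigma$, and that weak $L^2$ cannot be replaced by $L^2$.

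We write $X\lesssim Y$ for $X\le CY$ with $C$ absolute, and $\ell$ for length. We use the following classical facts ([D], [Ga, Ch. III]). If $q$ is holomorphic in $\mathbb D$ and $\operatorname{Re}q\ge0$, then $q\in H^p$ for all $p<1$, and
$$|q(\zeta)|\le\frac{2|q(0)|}{1-|\zeta|},\qquad \big|\{\zeta\in\partial\mathbb D:|q(\zeta)|>T\}\big|\lesssim\frac{|q(0)|}{T}.\tag{1.2}$$
The second estimate is Kolmogorov's inequality.

## 2. The direction of the flow

Let $\mathbb H$ be the upper half-plane. In the non-elliptic case let $\Pi:\mathbb H\to\mathbb D$ be a Möbius map with $\Pi(\infty)=\tau$, and with $\Pi(0)=\sigma$ if the petal is hyperbolic. In the elliptic case take $\tau=0$ and $\Pi(z)=\sigma e^{iz}$; this way of lifting elliptic semigroups is used in [Gu].

By the Berkson–Porta formula [BP], the generator pulls back under $\Pi$ to a holomorphic function $G$ on $\mathbb H$ with $\operatorname{Im}G>0$. Let $h$ be a primitive of $1/G$. Since $\operatorname{Im}h'<0$ on a convex domain, $h$ is univalent. It conjugates the lifted flow to $w\mapsto w+t$. Nevanlinna's representation gives
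$$h'(z)=a-bz+\int_{\mathbb R}\Big(\frac1{z-t}+\frac t{1+t^2}\Big)d\mu(t),$$
where $a\in\mathbb R$, $b\ge0$, $\mu\ge0$ and $\int(1+t^2)^{-1}d\mu<\infty$. Put $m=\mu(\{0\})=\lim_{y\downarrow0}iy\,h'(iy)$.

For $z=x+iy\in\mathbb H$ write $\theta=\arg z$ and $\psi=\arg G(z)$, both in $(0,\pi)$. Set
$$\beta_t(z)=\begin{cases}\arg(z-t),&t\le0,\\ \arg(z-t)-\pi,&t>0.\end{cases}$$
Then $0<\beta_t\le\theta$ for $t\le0$, while $-\pi<\beta_t<0$ for $t>0$. In both cases
$$\frac1{z-t}=\frac{e^{-i\beta_t}\sin\beta_t}{y}.\tag{2.1}$$
Up to an additive constant, $\operatorname{Im}h$ equals
$$U(z)=ay-bxy+\int\Big(\beta_t(z)+\frac{ty}{1+t^2}\Big)d\mu(t).\tag{2.2}$$
For $t\ne0$ we have $\beta_t(z)=\operatorname{Arg}(1-z/t)$. So for $|z|\le\frac12$ the integrand is bounded on $|t|\le1$ and is $O(|z|/t^2)$ on $|t|\ge1$. By dominated convergence,
$$U(z)-m\arg z\to0\qquad(z\to0,\ z\in\mathbb H).\tag{2.3}$$
Conjugating the flow by $z\mapsto-\bar z$ replaces $(\theta,\psi,U)$ by $(\pi-\theta,\pi-\psi,\pi m-U)$. We call this operation *reflection*.

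Define
$$\Phi(\beta)=\frac{\beta-\sin\beta\cos\beta}{\sin^2\beta},\qquad\Phi(0)=0 .$$
This function is continuous and increasing on $(-\pi,\pi)$, since $\Phi'(\beta)=2(\sin\beta-\beta\cos\beta)/\sin^3\beta>0$.

**Lemma 2.1.**

(a) *If $U(z)\ge0$, then $\cot\psi\ge-\Phi(\theta)$.*

(b) *If $0\le U(z)\le\pi m$, then $|\psi-\theta|\le\pi/2$ and $\cos(\psi-\theta)+\sin\psi\ge\frac12$.*

*Proof.* (a) Put $v=-y\operatorname{Im}h'(z)>0$. By (2.1), $v=by^2+\int\sin^2\beta_t\,d\mu$. By (2.1) and (2.2),
$$y\operatorname{Re}h'(z)-U(z)=-\int\Phi(\beta_t)\sin^2\beta_t\,d\mu\ge-\Phi(\theta)\,v.$$
Since $\cot\psi=y\operatorname{Re}h'(z)/v$, this proves (a).

(b) By (a) and reflection, $-\Phi(\theta)\le\cot\psi\le\Phi(\pi-\theta)$. We may assume $\theta\le\pi/2$. For $\theta<\pi/2$, the inequality $\theta\le\tan\theta$ is equivalent to $\Phi(\theta)\le\tan\theta$. Hence $\psi\le\theta+\pi/2$, and so $|\psi-\theta|\le\pi/2$. For the second inequality there are three cases.

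* If $\psi\ge\pi/2$, then $|\cot\psi|\le\Phi(\pi/2)=\pi/2<\sqrt3$, so $\sin\psi>\frac12$.
* If $\psi<\pi/2$ and $\theta\le\pi/3$, the sum is at least $\frac12\cos\psi+\sin\psi\ge\frac12$.
* If $\psi<\pi/2$ and $\theta\ge\pi/3$, then $\cot\psi\le\Phi(2\pi/3)<3.4$, so $\sin\psi>0.28$. The sum is at least $(1+\sqrt3/2)\sin\psi>\frac12$. ∎

## 3. Hyperbolic petals: the pre-model

Let $\Delta$ be a hyperbolic petal. **We rescale time so that $\nu=1$.** This changes neither $\Delta$, $\kappa$ nor $\alpha$, and now $\kappa=\operatorname{Re}\lambda$. The generator has angular derivative $\nu$ at $\sigma$ [CDP], so $G(iy)/(iy)\to1$ as $y\downarrow0$. Hence $m=1$.

Lift the pre-model as $f=\Pi\circ F$, with $F:S\to\mathbb H$ and $F(s+t)\to0$ as $t\to-\infty$. One lift works for all $s$, because the hyperbolic distance between $F(s+t)$ and $F(s'+t)$ stays bounded.

We have $F'=G\circ F$, so $U(F(s))=\operatorname{Im}s+c$ for a constant $c$. By (2.3), $\operatorname{Im}s+c\in[0,\pi]$ for every $s\in S$, so $c=0$. Thus we can normalize $h$ so that
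$$\operatorname{Im}h=U,\qquad h\circ F=\mathrm{id},\qquad F(S)=\{0<U<\pi\}.$$
In particular, Lemma 2.1(b) applies throughout $F(S)$.

Let $P=F'/F$, and evaluate $\theta$ and $\psi$ at $z=F(s)$, so that $\arg P=\psi-\theta$. Then
$$\operatorname{Re}P\ge0,\qquad|P|\le\frac1{\sin\theta},\qquad|P|\le\frac{\sin\theta}{\sin\operatorname{Im}s}.\tag{3.1}$$
The first inequality is Lemma 2.1(b). The second holds because the atom of $\mu$ at $0$ gives $|h'(z)|\ge-\operatorname{Im}h'(z)\ge\sin\theta/|z|$. The third is the Schwarz–Pick lemma for $F:S\to\mathbb H$.

**Lemma 3.1.** *We have $|P(s)|\lesssim\operatorname{dist}(s,\partial S)^{-1/2}$. For every unit interval $J\subset\partial S$,*
$$|\{s\in J:|P(s)|>T\}|\lesssim T^{-2}.$$
*The function $\log F$ extends continuously to $\overline S$, is locally absolutely continuous on $\partial S$ with derivative $P$, and satisfies*
$$|\log F(s)-\log F(s')|\lesssim|s-s'|^{1/2}\qquad(|s-s'|\le\pi).\tag{3.2}$$

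*Proof.* By (3.1), $|\nabla\cos\theta|=|P|\sin\theta\le1$ on $S$. Fix $s_0\in\partial S$ and let $D=\{s\in S:|s-s_0|<\frac12\}$. Then either $\cos\theta\ge-\frac12$ throughout $D$, or $\cos\theta\le\frac12$ throughout $D$.

Consider the first case. Where $\theta\le\pi/2$, we have $\operatorname{Im}P=|P|\sin(\psi-\theta)\ge-|P|\sin\theta\ge-1$. Where $\pi/2\le\theta\le2\pi/3$, we have $|P|<2$. So $Q=P+2i$ maps $D$ into the closed first quadrant. In the second case, symmetrically, $Q=P-2i$ maps $D$ into the closed fourth quadrant.

Map $D$ conformally onto $\mathbb D$, sending its point $s_0\pm i/4$ to $0$. At that point $|Q|\lesssim1$, by (3.1). By Schwarz reflection, this map is bi-Lipschitz on $\overline D\cap\{|s-s_0|\le\frac14\}$, with an absolute constant. One of $\pm iQ^2$ has non-negative real part, so (1.2) gives the first two assertions within distance $\frac14$ of $s_0$. Away from $\partial S$, use (3.1).

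Integrating the pointwise bound gives (3.2) and the continuous extension. The transplanted function $Q$ lies in $H^1$, which gives the absolute continuity. ∎

We call $\Gamma_0=\{0\}\cup F(\mathbb R)$ and $\Gamma_1=\{0\}\cup F(\mathbb R+i\pi)$ the *sides*. By (3.2), $F(s)\to0$ uniformly in $\overline S$ as $\operatorname{Re}s\to-\infty$, so both sides start at $0$.

Put $L(z)=|z|+\operatorname{Im}z$, a 2-Lipschitz function. Along an orbit in $F(S)$, its derivative with respect to arc length is $\cos(\psi-\theta)+\sin\psi\ge\frac12$. So if $z$ precedes $z'$ on such an orbit, the arc between them satisfies
$$\ell(z,z')\le2\big(L(z')-L(z)\big)\le4|z-z'|.\tag{3.3}$$
By lower semicontinuity of length, (3.3) also holds on each side.

**Proof of Theorem D.** By (2.3),
$$\arg F(s)-\operatorname{Im}s\to0\quad\text{uniformly in }\overline S\text{ as }\operatorname{Re}s\to-\infty.\tag{3.4}$$
The functions $A_t(s)=\log F(s+t)-\log|F(t+i\pi/2)|-s$ are equicontinuous on $\overline S$ by (3.2). They satisfy $\operatorname{Re}A_t(i\pi/2)=0$, and $\operatorname{Im}A_t\to0$ as $t\to-\infty$. Every limit function is holomorphic in $S$ and real, hence zero. By the Arzelà–Ascoli theorem, $A_t\to0$ locally uniformly on $\overline S$. Since $\Pi$ is conformal at $0$, the stated limit follows.

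Summing increments over unit steps gives
$$\log|F(s)|/\operatorname{Re}s\to1\quad\text{uniformly in }\overline S\text{ as }\operatorname{Re}s\to-\infty.\tag{3.5}$$
Lemma 3.2 below shows that each $z\in(\overline\Delta\cap\mathcal W)\setminus\{\tau\}$ equals $f(s)$ for some $s\in\overline S$. For $t>0$ the map $\phi_t^{-1}$ is continuous near $z$, so $\phi_t^{-1}(z)=f(s-t)$. Now (1.1) follows from (3.5). ∎

**Lemma 3.2.** *As $\operatorname{Re}s\to+\infty$, uniformly in $\overline S$, we have $f(s)\to\tau$ and $\log|f(s)-\tau|/\operatorname{Re}s\to-\kappa$. In the non-elliptic case, moreover,*
$$\frac{f(t+i\pi)-\tau}{f(t)-\tau}\to e^{-i\pi\kappa}\qquad(t\to+\infty).\tag{3.6}$$

*Proof.* In the elliptic case let $k$ be the Koenigs function, so that $k(0)=0$ and $k\circ\phi_t=e^{-\lambda t}k$. The function $e^{\lambda s}k(f(s))$ is invariant under real translations, so it is a constant $c_0\ne0$. Hence
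$$f(s)=k^{-1}(c_0e^{-\lambda s})\qquad(s\in\overline S,\ \operatorname{Re}s\text{ large}),\tag{3.7}$$
and the assertions follow.

In the non-elliptic case $\kappa=\lambda$. By the Julia–Carathéodory theorem, $G(z)/z\to\kappa$ non-tangentially at $\infty$, and $\operatorname{Im}G(z)\ge\kappa\operatorname{Im}z$. We claim that $P(s+t)\to\kappa$ as $t\to+\infty$, for each $s\in S$.

If $\kappa>0$, the last inequality in (3.1) gives $\sin\psi\ge\kappa\sin\operatorname{Im}s$. So the orbit tends to $\infty$ non-tangentially, and the claim follows. If $\kappa=0$, then $P\to0$ along sequences on which $\sin\theta$ is bounded below. By (3.1), $P\to0$ also along sequences on which $\sin\theta\to0$. This proves the claim.

Integrating $P$ horizontally and using (3.2) gives $\log|F(s)|/\operatorname{Re}s\to\kappa$. Also $F(s)\to\infty$ uniformly, by (3.2). Integrating vertically, with domination from Lemma 3.1, gives $\log F(t+i\pi)-\log F(t)\to i\pi\kappa$. Finally, $\Pi(z)-\tau\sim\mathrm{const}/z$ at $\infty$. ∎

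We note that $\Delta$ is a slit disc exactly when $\alpha=1$. Indeed, a slit disc is dense near $\tau$, so the sector in (P4) has amplitude $2\pi$. Conversely, if $\alpha=1$, then $\Delta$ is dense near its boundary point $\tau$, so it is not a Jordan domain.

When $\alpha<1$, Carathéodory's theorem makes $f$ a homeomorphism from $\overline S\cup\{\pm\infty\}$ onto $\overline\Delta$.

## 4. Hyperbolic petals: separating the sides

We use the elementary estimate
$$|\beta_t(z')-\beta_t(z)|\le\pi\frac{|z'-z|}{|z-t|}\qquad(z,z'\in\mathbb H,\ t\in\mathbb R).\tag{4.1}$$
It is trivial if the quotient on the right is at least 1. Otherwise the left side is at most the arcsine of that quotient.

**Lemma 4.1.** *If the semigroup is hyperbolic, then $\kappa\le1$, and $|z-z'|\gtrsim\kappa|z|$ whenever $z,z'$ lie on different sides.*

*Proof.* We have $iy\,h'(iy)\to1/\kappa$ as $y\to\infty$. By the standard characterization of Cauchy transforms among Nevanlinna functions, $h'(z)=\int(z-t)^{-1}d\mu$ with $\mu(\mathbb R)=1/\kappa$. So $1/\kappa\ge m=1$ and $U=\int\beta_t\,d\mu$.

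Let $z\in F(S)$. By reflection assume $\theta\le\pi/2$. Since $U(z)>0$, the negative values of $\beta_t$ contribute less to the integral than the positive ones. Hence $\int|\beta_t(z)|\,d\mu\le2\theta/\kappa$, and by (2.1),
$$\int\frac{d\mu(t)}{|z-t|}\le\frac{2\theta}{\kappa y}\le\frac{\pi}{\kappa|z|}.$$
By (4.1), $|U(z')-U(z)|\le\pi^2|z-z'|/(\kappa|z|)$ for every $z'\in\mathbb H$. Take $z=F(s)$ and $z'=F(s')$, and let $s,s'$ tend to opposite edges of $S$. The left side tends to $\pi$. ∎

For the rest of this section the semigroup is elliptic. Its generator is $-wp(w)$, with $\operatorname{Re}p>0$ and $p(0)=\lambda$. Thus $h'=-i/(p\circ\Pi)$. The Herglotz formula for $1/p$ shows that $\mu$ is $2\pi$-periodic and that, for any period interval $I$,
$$h'(\zeta)=\operatorname{Im}\frac1\lambda+\frac12\int_I\cot\frac{\zeta-t}2\,d\mu(t),\qquad M:=\mu(I)=2\operatorname{Re}\frac1\lambda=\frac{2\kappa}{|\lambda|^2}=\frac1\alpha.$$
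Since $m=1$ and $h'(i\infty)=-i/\lambda$, we get
$$1\le M\le\frac2{|\lambda|},\qquad\kappa\le|\lambda|\le2,\qquad U(\zeta+2\pi)=U(\zeta)-\pi M.\tag{4.2}$$

Fix $x\in\mathbb R$ and take $I=[x-\pi,x+\pi)$. The function $\frac12\cot\frac\zeta2-\frac1\zeta$ is bounded on $|\operatorname{Re}\zeta|\le\pi+2$. So, for $\zeta\in\mathbb H$ with $|\operatorname{Re}\zeta-x|<2$,
$$U(\zeta)=\int_I\beta_t(\zeta)\,d\mu(t)+\operatorname{Im}\int_x^\zeta E(\xi)\,d\xi+c_x,\qquad|E|\lesssim\frac1{|\lambda|},\tag{4.3}$$
where $E$ is holomorphic on the whole strip $|\operatorname{Re}\xi-x|<2$. Suppose $x\ge0$. Letting $\zeta\to x$ vertically and comparing with (2.2) gives
$$c_x=-\pi\mu(\{t:0<t<x-\pi\})\le0.$$

**Lemma 4.2.** *Let $s,s'\in\overline S$ and $n\in\mathbb Z$, and suppose $d:=|F(s)-F(s')-2\pi n|<1$. Then*
$$|\lambda|\,\big|\operatorname{Im}(s-s')+\pi Mn\big|\lesssim\Big(1+\frac1{|F(s)|}\Big)d.$$

*Proof.* By continuity we may take $s,s'\in S$. Put $z=F(s)=x+iy$ and $z'=F(s')+2\pi n$. By reflection assume $x\ge0$. Since $U(z)>0$ and $c_x\le0$, (4.3) gives $\int_I\beta_t(z)\,d\mu\ge-Cy/|\lambda|$ with $C$ absolute. Therefore $\int_I|\beta_t(z)|\,d\mu\le2M\theta+Cy/|\lambda|$. By (2.1) and (4.2),
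$$\int_I\frac{d\mu(t)}{|z-t|}\lesssim\frac1{|\lambda|}\Big(1+\frac1{|z|}\Big).$$
Now (4.1) and (4.3) give $|\lambda|\,|U(z)-U(z')|\lesssim(1+1/|z|)\,d$. By (4.2), $U(z)-U(z')=\operatorname{Im}(s-s')+\pi Mn$. ∎

**Lemma 4.3.** *For $s\in\overline S$, the curve $t\mapsto f(s+t)$, $t\ge0$, has length $\lesssim|f(s)|\,|\lambda|/\kappa$.*

*Proof.* By lower semicontinuity of length we may take $s\in S$. Along the lifted orbit $y$ increases, and $|\Pi'|=|\Pi|=e^{-y}$.

For $y\ge1$, (1.2) and Harnack's inequality give $|h'|\lesssim1/|\lambda|$ and $-\operatorname{Im}h'\gtrsim M$. So on this part of the orbit $|dz|\lesssim(|\lambda|/\kappa)\,dy$. Integrating $e^{-y}|dz|$ gives the required bound for this part.

A part with $y\le1$ occurs only if $|f(s)|\ge1/e$. By (4.3), $|U(x+iy)-U(x+i)|\lesssim1/|\lambda|$ for $0<y\le1$. Also, $U(x+i)+Mx/2$ is $2\pi$-periodic with derivative $O(1/|\lambda|)$. Since $U$ is constant on the orbit, the endpoints of this part satisfy $M|x_1-x_2|\lesssim1/|\lambda|$. Their distance is therefore $\lesssim|\lambda|/\kappa$, and (3.3) bounds the length. ∎

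## 5. Parabolic petals

Let $\Delta$ be a parabolic petal. By (P4), after reflecting if necessary and adding a constant to $h$, we may assume $h(\Pi^{-1}\Delta)=\mathbb H$. Write $F=h^{-1}|_{\mathbb H}$ and $f=\Pi\circ F$. By (P2), $f$ extends to a homeomorphism of $\overline{\mathbb H}\cup\{\infty\}$ onto $\overline\Delta$, with $f(\infty)=\tau$.

**Lemma 5.1.** *We have $0<\arg F'\le\pi/2$ on $\mathbb H$. Consequently $\operatorname{Re}F$ and $\operatorname{Im}F$ are non-decreasing on $\mathbb R$, and each bounded arc of $F(\mathbb R)$ is at most $\sqrt2$ times as long as its chord.*

*Proof.* For almost every $x_0\in\mathbb R$, $h'$ has a finite non-tangential limit at $x_0$. For such $x_0$ we have $\mu(\{x_0\})=0$, and $h$ has a finite vertical limit $h(x_0)\in\partial h(\mathbb H)$. Since $h(\mathbb H)\supset\mathbb H$, we have $\operatorname{Im}h(x_0)\le0$.

Take $x_0$ as the origin in Section 2. By (2.3), the corresponding function $U$ is $\operatorname{Im}h-\operatorname{Im}h(x_0)$, which is positive on $F(\mathbb H)$. Lemma 2.1(a) gives
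$$\cot\arg G(z)\ge-\Phi(\arg(z-x_0))\qquad(z\in F(\mathbb H)).$$
Let $x_0\to-\infty$ and use $F'=G\circ F$. ∎

For a parabolic petal we regard $F(\mathbb R)$ as a single side.

## 6. Proof of Theorem A

By continuity, it suffices to prove the upper bounds for pairs of points other than $\sigma$ and $\tau$.

### Non-elliptic semigroups: upper bound

Let $\Delta$ be a parabolic petal, or a hyperbolic petal with $\kappa>0$. Let $\Gamma$ be the union of its sides. There is $K_0\ge4$ such that the bounded arc of $\Gamma$ between any $z,z'$ has length at most $K_0|z-z'|$. For a parabolic petal, Lemma 5.1 allows $K_0=4$. For a hyperbolic petal we can take $K_0\lesssim1/\kappa$. Indeed, (3.3) handles points on the same side, and for points on different sides (3.3) and Lemma 4.1 give
$$\ell(z,z')\le4(|z|+|z'|)\lesssim|z-z'|/\kappa.$$

We must show that $K(\Delta)\lesssim K_0$, uniformly in the Möbius map $\Pi$. Up to a similarity, $\Pi(z)=1/(z-q)$ with $q\notin\overline{\mathbb H}$. On each side, arcs are at most 4 times as long as their chords, so $\Gamma$ has length at most $16r$ in any disc of radius $r$. Summing over dyadic annuli about $q$ gives
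$$\ell(\Pi(\gamma))\lesssim1/\operatorname{dist}(q,\gamma)\qquad(\gamma\subset\Gamma).\tag{6.1}$$

Fix distinct $z,z'\in\Gamma$, and put $d=|z-z'|$ and $\rho=\min(|z-q|,|z'-q|)$. Then
$$|\Pi(z)-\Pi(z')|\ge\frac d{\rho(\rho+d)}.$$
Let $\gamma_1$ be the bounded arc between $z$ and $z'$, and let $\gamma_2$ be the closure of the rest of $\Gamma$. Let $\delta_j=\operatorname{dist}(q,\gamma_j)$, attained at $\zeta_j\in\gamma_j$.

*Case 1: $d\ge\rho/10$.* The bounded arc between $\zeta_1$ and $\zeta_2$ contains $z$ or $z'$, so $\rho\le\delta_1+K_0(\delta_1+\delta_2)$. By (6.1), one of the $\Pi(\gamma_j)$ has length $\lesssim K_0/\rho$. The chord has length at least $1/(11\rho)$.

*Case 2: $d<\rho/10$ and $\delta_1\ge\rho/10$.* Then $\ell(\Pi(\gamma_1))\le100K_0d/\rho^2$.

*Case 3: $d<\rho/10$ and $\delta_1<\rho/10$.* Then $\ell(\gamma_1)\ge0.9\rho>4d$. So $z,z'$ lie on different sides of a hyperbolic petal, and $d\ge0.9\rho/K_0$. The point $\zeta_1$ precedes one of $z,z'$ on its side, and $\zeta_2$ follows one of them. By (3.3),
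$$2(\delta_1+\delta_2)\ge L(\zeta_2)-L(\zeta_1)\ge\frac{\rho-\delta_1}2+\frac{\rho-\delta_2}2-2d.$$
Thus $\delta_1+\delta_2\ge0.32\rho$, and $\delta_2\ge0.22\rho$. By (6.1), $\ell(\Pi(\gamma_2))\lesssim1/\rho\lesssim K_0d/\rho^2$.

In each case, one of the two arcs has length $\lesssim K_0|\Pi(z)-\Pi(z')|$.

### Non-elliptic semigroups: lower bound

Let $\Delta$ be hyperbolic, and put $w=f(t)$ and $w'=f(t+i\pi)$. By (3.6),
$$\frac{|w-w'|}{|w-\tau|}\to|1-e^{-i\pi\kappa}|\le\pi\kappa\qquad(t\to+\infty).$$
One arc of $\partial\Delta$ between $w$ and $w'$ contains $\tau$, and the other contains $\sigma$. For large $t$, both have diameter at least $|w-\tau|$. Hence $K(\Delta)\ge1/(\pi\kappa)$. If $\kappa=0$, Ahlfors' three-point condition fails, so $\Delta$ is not a quasidisc.

### Elliptic semigroups: upper bound

If $\alpha=1$, then $K(\Delta)=\infty$ and both bounds hold. Assume $\alpha<1$.

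Let $w=f(s)$ and $w'=f(s')$ be distinct, with $s,s'\in\partial S$ and $|w'|\le|w|$. Choose $n\in\mathbb Z$ minimizing $d=|F(s)-F(s')-2\pi n|$. Then
$$|w-w'|\gtrsim|w|\min(d,1).$$
By Lemma 4.3, $w$ and $w'$ are joined in $\partial\Delta$ by an arc of length $\lesssim|w||\lambda|/\kappa$. Since $|\lambda|\le2$, this gives the required bound whenever
$$d\gtrsim|\lambda|(1-\alpha).\tag{6.2}$$
In particular we may assume $d<1$. There are four cases.

* **$n\ne0$.** One of $|F(s)|,|F(s')|$ exceeds 2. Apply Lemma 4.2 at that point. It gives $d\gtrsim|\lambda|(M-1)\ge|\lambda|(1-\alpha)$, which is (6.2).
* **$n=0$, different sides, $|F(s)|\ge1$.** Lemma 4.2 gives $d\gtrsim|\lambda|$, and so (6.2) holds.
* **$n=0$, different sides, $|F(s)|<1$.** Now $|w|\ge1/e$, and Lemma 4.2 gives $|F(s)|\lesssim d/|\lambda|$. By (3.3), the arc through $\sigma$ has length at most $4(2|F(s)|+d)\lesssim d/|\lambda|\lesssim|w-w'|/\kappa$.
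* **$n=0$, same side.** The lifted arc has length at most $4d$, and $|\Pi'|\le e^4|w|$ on it. Its image has length $\lesssim|w-w'|$. This suffices because $\kappa\le2$.

### Elliptic semigroups: lower bound

Put $\eta=\min(1,M-1)$. Since $M=1/\alpha$, we have $\eta\le2(1-\alpha)$. For real $t$, the points
$$t+i\pi\qquad\text{and}\qquad t+2\pi i/\lambda-i\pi(M-1)$$
both lie on the upper edge of $S$. Let $s'$ be the first if $M\ge2$, and the second otherwise. Put $w=f(t)$ and $w'=f(s')$.

By (3.7), $w'/w\to e^{\mp i\pi\lambda\eta}$ as $t\to+\infty$. Since $|\lambda|\eta\le2$, we get $|w-w'|\lesssim|w||\lambda|\eta$ for large $t$.

The arc from $w$ to $w'$ through $\tau$ contains $f([t,\infty))$. By (3.7), the length of this curve is asymptotic to $|w||\lambda|/\kappa$. The length of the other arc does not tend to $0$. Hence
$$K(\Delta)\gtrsim\frac1{\kappa\eta}\ge\frac1{2\kappa(1-\alpha)}.$$

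### The equivalences

Chord-arc domains are quasidiscs, and both classes are preserved by automorphisms of $\mathbb D$. The product $\kappa(1-\alpha)$ vanishes exactly in the two cases excluded in statement 3. We have seen that in those cases $\Delta$ is not a quasidisc. In all other cases $K(\Delta)<\infty$. ∎

## 7. Proofs of Theorems B and C

**Proof of Theorem B.** Let the boundary point be $f(s_0)$. We claim that, for any $\varepsilon'>0$, $\arg f'$ lies in an interval of length $\pi/2+\varepsilon'$ near $s_0$. Since $\Pi'$ is continuous and non-zero at $F(s_0)$, it suffices to prove this for $F'$.

For a parabolic petal this is Lemma 5.1. For a hyperbolic petal, $F(s_0)\ne0$ by Lemma 3.1. If $F(s_0)\in\mathbb H$, then $F'=G\circ F$ is continuous and non-zero at $s_0$. If $F(s_0)>0$, then $\theta\to0$ as $s\to s_0$, and Lemma 2.1(b) gives $0<\arg F'\le\pi/2+\theta$. The case $F(s_0)<0$ follows by reflection.

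Integrate $f'$ along horizontal segments and pass to the boundary. All forward chords of the boundary arc near $f(s_0)$ then lie in a sector of opening $\pi/2+\varepsilon'$. So the arc is a graph over the bisector of that sector, with Lipschitz constant at most $\tan(\pi/4+\varepsilon'/2)$.

By (3.4), the same argument applies along each edge of $S$ when $\operatorname{Re}s$ is sufficiently negative. This gives the assertion at $\sigma$. ∎

**Proof of Theorem C.** In this proof, constants may depend on the semigroup, on $g$ and on $p$.

The map $g$ is continuous on $\overline{\mathbb D}$. Its boundary function has bounded variation. In the elliptic case this follows from Lemma 4.3. Otherwise it follows from (6.1), whose proof did not use $\kappa>0$. So $g'\in H^1$ [D, Ch. 3]. By Smirnov's theorem, $g'\in H^p$ if and only if its boundary values lie in $L^p$.

*Hyperbolic petals.* After a Möbius change of variable, $g$ becomes $g_0(\zeta)=f(\log\zeta)$ on $\mathbb H$, and $\omega$ becomes $\infty$. Let $J_n=\{x\in\mathbb R:e^n\le|x|\le e^{n+1}\}$.

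Fix $N$. For $n\le N$, (3.5) and the boundedness of $\Pi'$ give $|g_0'(x)|\lesssim e^{-n/4}|P(\log x)|$ on $J_n$. By Lemma 3.1,
$$|\{x\in J_n:|g_0'(x)|>T\}|\lesssim e^{n/2}T^{-2}.$$
Summing over $n\le N$ proves the weak $L^2$ estimate. A weak $L^2$ function has integral $O(|J|^{1/2})$ over each interval $J$, which gives the Hölder bound.

For large $\operatorname{Re}s$ we have $|f'|\lesssim(1+|P|)\,|f-\tau|$. In the elliptic case this follows from (3.7), and otherwise from $f'=\Pi'(F)FP$. In the coordinate $-1/\zeta$ at $\omega$, the set $J_n$ has length comparable to $e^{-n}$, and the derivative of the map is comparable to $e^n|f'|$. By Lemmas 3.1 and 3.2, for $p<2$ its contribution to $\int|g'|^p$ is
$$\lesssim\exp\big(-n+pn(1-\kappa+o(1))\big)\qquad(n\to+\infty).$$
This is summable if $p(1-\kappa)<1$.

Conversely, if $g'\in H^p$, Hölder's inequality gives $|f(t)-\tau|\lesssim e^{-t(1-1/p)}$. Lemma 3.2 then forces $p(1-\kappa)\le1$.

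*Parabolic petals.* Now $g$ becomes $\Pi\circ F$ on $\mathbb H$. By Lemma 5.1, both $(F')^2$ and $(F')^{-2}$ take values in a half-plane. Applying (1.2) with base points $iR$ and $i$ gives, for $R\ge1$,
$$\big|\{x\in[-2R,2R]:|F'(x)/F'(iR)|^{\pm1}>T\}\big|\lesssim RT^{-2},\qquad|F'(iR)|\gtrsim R^{-1/2}.$$
The estimate with the plus sign proves part 1.

The estimate with the minus sign shows that $|F'|\gtrsim|F'(iR)|$ on at least half of each of $[0,R]$ and $[-R,0]$. By Lemma 5.1, $|F(x)-F(0)|\gtrsim R|F'(iR)|$ for $|x|\ge R$. So for $R\le|x|\le2R$, the derivative in the coordinate $-1/x$ is
$$\lesssim\frac{R^2|F'(x)|}{|F(x)-F(0)|^2}\lesssim R^{1/2}\Big|\frac{F'(x)}{F'(iR)}\Big|.$$
For $p<2$, this range contributes $\lesssim R^{-1+p/2}$ to $\int|g'|^p$. Summing over $R=2^j$ proves part 2. ∎

## 8. Sharpness

By the Berkson–Porta theorem, every $h$ with $\operatorname{Im}h'<0$ on $\mathbb H$ defines a semigroup with generator $1/h'$ and Denjoy–Wolff point $\infty$.

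**Right angles occur.** Take $h(z)=\log z+A\log(1-z)$ with $A>0$, or $h(z)=\log z-z$. Then $0$ is a repelling fixed point with $\nu=1$, and its petal is $\{0<\operatorname{Im}h<\pi\}$. In the first case $\kappa=1/(1+A)$, and in the second $\kappa=0$.

The function $h$ has a simple critical point at $x_0=1/(1+A)$, respectively $x_0=1$, and it is real on the real axis near $x_0$. So the petal has a right-angled corner at $x_0$, and $|F'(s)|$ is comparable to $|s-h(x_0)|^{-1/2}$ near $h(x_0)$. For $h(z)=-z^2$, the second quadrant is a parabolic petal with the same behaviour.

Thus, for both types of petal, the Lipschitz constant in Theorem B cannot be less than $1$. In Theorem C, weak $L^2$ cannot be replaced by $L^2$, and the Hölder exponent $\frac12$ cannot be increased.

**The boundary need not be a Lipschitz graph at $\sigma$.** Let
$$h(z)=\log z+\sum_{n\ge1}\varepsilon_n\big(\log(1-nz)+\log(1+nz)\big),$$
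where the numbers $0<\varepsilon_n\le2^{-n}$ are chosen inductively.

The partial sum $h_N$ is real on $(0,1/N)$. There $h_N''<0$, and $h_N'$ decreases from $+\infty$ to $-\infty$. At the resulting simple critical point, a branch of $\{\operatorname{Im}h_N=0\}$ leaves the real axis vertically. So there is $z_N\in\mathbb H$ with
$$|z_N|<1/N,\qquad h_N(z_N)\in\mathbb R,\qquad|\arg(1/h_N'(z_N))-\pi/2|<1/N.$$
By Rouché's theorem, a point with these properties exists for $h$ as well, provided the later $\varepsilon_n$ are small enough. Choose the $\varepsilon_n$ so that this holds for every $N$.

These points lie on $\Gamma_0$, and $\Gamma_1$ is the mirror image of $\Gamma_0$ in the imaginary axis. Orient the boundary from $\Gamma_1$ through $0$ to $\Gamma_0$. Near $0$, its unit tangents accumulate at both $i$ and $-i$. The oriented unit tangents of a Lipschitz graph lie in a closed arc of length less than $\pi$. So the boundary is not a Lipschitz graph near $\sigma$ in any direction.

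## References

[Ba] A. Baernstein II, *A counterexample concerning integrability of derivatives of conformal mappings*, J. Analyse Math. 53 (1989).

[BP] E. Berkson, H. Porta, *Semigroups of analytic functions and composition operators*, Michigan Math. J. 25 (1978).

[BCZ] D. Betsakos, F. J. Cruz-Zamorano, K. Zarvalis, *On the rates of convergence of orbits in semigroups of holomorphic functions*, arXiv:2503.20388.

[BZ] D. Betsakos, K. Zarvalis, *Semigroups of holomorphic functions; rectifiability and Lipschitz properties of the orbits*, arXiv:2501.01952.

[BCD] F. Bracci, M. D. Contreras, S. Díaz-Madrigal, *Continuous Semigroups of Holomorphic Self-maps of the Unit Disc*, Springer, 2020.

[BCDG] F. Bracci, M. D. Contreras, S. Díaz-Madrigal, H. Gaussier, *Backward orbits and petals of semigroups of holomorphic self-maps of the unit disc*, Ann. Mat. Pura Appl. 198 (2019); arXiv:1804.09744.

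[CDP] M. D. Contreras, S. Díaz-Madrigal, Ch. Pommerenke, *On boundary critical points for semigroups of analytic functions*, Math. Scand. 98 (2006).

[D] P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

[FHM] J. L. Fernández, J. Heinonen, O. Martio, *Quasilines and conformal mappings*, J. Analyse Math. 52 (1989).

[Ga] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[Gu] P. Gumenyuk, *Angular and unrestricted limits of one-parameter semigroups in the unit disk*, J. Math. Anal. Appl. 417 (2014).

[GKR] P. Gumenyuk, M. Kourou, O. Roth, *The angular derivative problem for petals of one-parameter semigroups in the unit disk*, Rev. Mat. Iberoam. (2024); arXiv:2303.00700.

[I] P. Ivanisvili, *The Hayman–Wu constant is $\pi^2$*, arXiv:2608.12844.

[KZ] M. Kourou, K. Zarvalis, *Divergence rates for orbits of semigroups of holomorphic functions*, arXiv:2611.09686.
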